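# Incentive-Compatible Bailouts and Debt Write-Downs in Financial Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A financial network consists of $n$ banks and $m$ debts between them, and its liquidity is the total amount paid at clearing. A regulator who injects cash to raise liquidity invites manipulation, since a bank can attract the money by forgiving debts owed to it. We determine how much of the optimal gain in liquidity can be secured by an incentive-compatible policy, under which forgiving never pays.

With cash alone, and no default costs, the answer is a $\Theta(1/n)$ fraction in general and a $\Theta(1/\sqrt n)$ fraction in acyclic networks. If the regulator may also write debts down partially, a polynomial-time policy attains the full optimum for all default costs and resists collusion. If, in addition, no bank may lose equity through the intervention, the answer without default costs is exactly $1/2$. For all default costs, the same policy obtains at least half the gain of the optimal bailout.

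We also show that partial write-downs cannot be replaced by the removal of entire debts. The optimal removal is NP-hard to approximate within $m^{1-\varepsilon}$, which is essentially tight. These results answer the questions on mechanism design and, for debt removal, on approximation raised by Kanellopoulos, Kyropoulou and Zhou.

## 1 Introduction

Banks that owe money to each other form a network, and what one of them can pay depends on what it collects from the others. In the standard model of clearing [7, 19], a bank with enough assets pays in full. Any other bank defaults, loses part of its assets to default costs, and divides the rest among its creditors in proportion to their claims. The sum of all payments is the *liquidity* of the network.

A regulator can raise liquidity by giving cash to selected banks. Without default costs, the best use of a budget is found by a linear program [17, 6]. This optimization takes the network as given, whereas banks can change it before the regulator acts. In particular, a creditor can forgive a debt. It then loses a claim, but it may divert the bailout in its own direction.

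Kanellopoulos, Kyropoulou and Zhou [15] studied the resulting game. They showed that under the optimal and the greedy bailout policy a pure equilibrium may fail to exist, or may lose a factor $\Omega(n)$ of the liquidity. They also showed that it is NP-hard for the regulator to choose the best set of debts to remove. They asked for policies under which banks prefer to keep all their claims, and for approximation algorithms.

The answer depends on one instrument. Cash injections and removals of entire debts both leave each debtor's remaining claims in their original proportions. A *write-down*, which reduces a debt to any smaller amount, does not. Without write-downs we obtain polynomial lower bounds, both for incentives and for computation. With them, both obstacles disappear.

Write-downs can move wealth from some claimants to others, which a cash injection never does. We therefore also ask for an intervention that leaves every shareholder and outside creditor at least as well off as ordinary clearing would. This requirement creates a new manipulation: by forgiving a debt, a bank changes what *others* are entitled to. We show that it costs exactly a factor of two.

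### 1.1 Our contribution

We measure a policy by the fraction of the optimal increase in liquidity that it guarantees. The table gives the best fraction for incentive-compatible policies without default costs. In each row, the benchmark is the best intervention of the same kind, with no incentive constraint.

| Interventions allowed | Best ratio | Theorems |
|---|---|---|
| Cash | $\Theta(1/n)$ | 3 |
| Cash, acyclic networks | $\Theta(1/\sqrt n)$ | 4 |
| Cash and write-downs | $1$ | 1, 5 |
| Cash and write-downs, no bank loses equity | $1/2$ | 6, 7 |
| Cash and write-downs, every bank keeps a $\sigma$ fraction of its total assets | $1-\sigma$ | 8 |

All our policies are deterministic and run in polynomial time. All impossibility results in the table hold for randomized policies with unlimited computation.

The policy in the third row is optimal for all default costs. No coalition can raise the equity of all its members by forgiving debts, donating assets, netting, or writing new contracts among themselves. The policy in the fourth row remains incentive compatible and protects equity for all default costs, and it always obtains at least half the gain of the optimal cash injection.

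Regarding debt removal, we prove that it is NP-hard to approximate the optimal liquidity within $m^{1-\varepsilon}$, for all default costs (Theorem 2). Without default costs, a factor $O(m)$ is achievable.

### 1.2 Related work

The model is due to Eisenberg and Noe [7], and default costs were added by Rogers and Veraart [19]. Optimal bailouts are studied by Li and Pollak [17], Demange [6], and Jackson and Pernoud [14]. Papp and Wattenhofer [18] show that banks can profit from forgiving debts and from donations. Egressy and Wattenhofer [8] show that two banks can exploit an optimal bailout policy by signing a new contract. These papers and [15] exhibit manipulations. We are not aware of earlier approximation guarantees for bailout policies that are immune to them.

Dropping proportionality turns clearing into a flow problem. Bertschinger, Hoefer and Schmand [1] use this to construct optimal strong equilibria when debtors choose whom to pay. Calafiore, Fracastoro and Proskurnikov [2] select the optimal payment matrix of least Euclidean norm. Our policy FLOW is essentially their rule with a budget added, and our contribution is its incentive analysis. The exchange argument in Lemma 3 belongs to the theory of substitutes and complements in network flows, due to Shapley [20] and Granot and Veinott [11]. Chandramouli and Sethuraman [3] prove a related group guarantee for agents who hide links in a rationing problem.

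On the computational side, [15] proves NP-hardness of debt removal. Hardness results for other operations include claims trading [13] and portfolio compression [5]; see also [4] for other division rules in clearing. Our reduction uses the classical variable and clause paths of Even, Itai and Shamir [9]. The idea of setting a large flow against a small one comes from work on unsplittable and confluent flows [12, 21], which builds on directed disjoint paths [10].

## 2 Preliminaries

A *financial network* $G$ has a set $V$ of $n$ banks. Bank $v$ has external assets $e_v\ge0$, and bank $u$ owes $l_{uv}\ge0$ to bank $v\neq u$. The $m$ pairs with $l_{uv}>0$ are the *edges*, and $L_v=\sum_w l_{vw}$. An outside creditor is modeled as a bank without liabilities.

Given payments $P=(p_{uv})$, write
$$p_v=\sum_w p_{vw},\qquad r_v=\sum_u p_{uv},\qquad a_v=e_v+r_v,\qquad z_v=(a_v-L_v)^+ .$$
These are the bank's payments, receipts, *total assets* and *equity*. The *liquidity* is $\mathcal F=\sum_v p_v$.

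For default costs $\alpha,\beta\in[0,1]$, the payments are *clearing* if
$$p_{vw}=\begin{cases}l_{vw}&\text{if }a_v\ge L_v,\\ (\alpha e_v+\beta r_v)\,l_{vw}/L_v&\text{otherwise.}\end{cases}$$
Pointwise maximal clearing payments exist and can be computed in polynomial time [19]. We always use these.

We call the case $\alpha=\beta=1$ *frictionless*. In this case $p_{vw}=\theta_vl_{vw}$, where $\theta_v=\min\{1,a_v/L_v\}$ is the *recovery rate*, and $\theta_v=1$ if $L_v=0$. Moreover $z_v=a_v-p_v$, so $\sum_vz_v=\sum_ve_v$. Tarski's fixed-point theorem gives the following standard fact.

**Fact 1.** *If $\theta\in[0,1]^V$ and the payments $\theta_vl_{vw}$ satisfy $p_v\le e_v+r_v$ for all $v$, then the frictionless clearing payments are at least $\theta_vl_{vw}$.*

In particular, frictionless payments and equities are nondecreasing in the external assets, and they dominate those under any default costs.

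**Interventions.** The regulator has a budget $M\ge0$. An *intervention* consists of transfers $x\ge0$ with $\sum_vx_v\le M$ and new liabilities $0\le\bar l\le l$. The network with assets $e+x$ and liabilities $\bar l$ is then cleared. Total assets and equity refer to that network, so they include the transfers. A *cash injection* has $\bar l=l$. A *debt removal* has $x=0$ and $\bar l_{uv}\in\{0,l_{uv}\}$.

**Policies.** A *policy* maps $(G,M)$ to an intervention. For a randomized policy, all quantities are expectations. We say that $G'$ arises from $G$ by *forgiveness of bank $k$* if some debts owed to $k$ are lowered and nothing else changes. Primes always refer to $G'$.

As in [15], a bank's utility is its total assets. A policy is *incentive compatible* if $a'_k\le a_k$ for all such $G$, $G'$ and $k$. Keeping all claims is then a dominant strategy. Our positive results allow partial forgiveness, while our impossibility results use only the removal of entire edges.

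Let $\mathcal F_0$ be the liquidity without intervention, and let $\mathrm{OPT}$ be the largest liquidity in a given class of interventions. A policy has *ratio* $\rho\in[0,1]$ against this class if, on every input,
$$\mathcal F-\mathcal F_0\ge\rho\,(\mathrm{OPT}-\mathcal F_0).$$
This implies $\mathcal F\ge\rho\cdot\mathrm{OPT}$, and our impossibility results refute even this weaker inequality.

**An example.** Take three banks $u,v,s$ without external assets or default costs, with
$$l_{uv}=l_{vu}=l_{us}=Z,\qquad l_{vs}=1,$$
where $Z$ is large. Suppose that they receive cash $y$ in total. Then $p_{uv}=p_{us}\le y$ and $p_v\le2y$, so the liquidity is at most $4y$.

If $s$ forgives the debt of $u$, a single unit given to $v$ makes every bank solvent and yields liquidity $2Z+1$. Thus $s$ can turn a poor target for a bailout into an excellent one, and the money ends up with $s$.

## 3 Computing optimal interventions

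### 3.1 Optimal write-downs

A *plan* is a pair $(f,x)$ with $0\le f\le l$, $x\ge0$ and $\sum_vx_v\le M$, such that
$$z_v:=e_v+x_v+\sum_uf_{uv}-\sum_wf_{vw}\ge0\qquad\text{for all }v.$$
The regulator implements a plan by transferring $x$ and writing the liabilities down to $f$. Every bank is then solvent, so for all default costs the payments are $f$, the equities are $z$, and $a_v=z_v+\sum_wf_{vw}$. Conversely, the payments and transfers of any intervention form a plan. Plans form a convex set, on which liquidity, equity and total assets are affine functions.

Let $q\ge0$ be a vector such that some plan has $z\ge q$. We represent these plans as flows. Add two nodes, $\mathsf{reg}$ and $\mathsf{out}$, and use the following arcs.

| Arc | Capacity | Flow |
|---|---|---|
| $(u,v)$, for all banks $u\ne v$ | $l_{uv}$ | $f_{uv}$ |
| $(\mathsf{reg},v)$ | $\infty$ | $x_v$ |
| $(v,\mathsf{out})$ | $\infty$ | $z_v-q_v$ |
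| $(\mathsf{out},\mathsf{reg})$ | $M$ | $\sum_vx_v$ |

The prescribed net outflows are $b_v=e_v-q_v$ at the banks, $b_{\mathsf{reg}}=0$, and $b_{\mathsf{out}}=-\sum_{v\in V}b_v$. Feasible flows $\phi$ correspond exactly to plans with $z\ge q$.

Define $\mathrm{FLOW}(q)$ as the feasible flow of least Euclidean norm among those of maximum liquidity. It is unique, and it can be found in polynomial time by a linear program followed by a convex quadratic program [16]. The policy FLOW implements $\mathrm{FLOW}(0)$.

**Theorem 1.** *For all default costs, FLOW attains the maximum liquidity over all interventions. No bank defaults, and every bank whose debts are written down has zero equity.*

*Proof.* Only the last claim remains to be shown. If $z_v>0$ and $f_{vw}<l_{vw}$, then raising $f_{vw}$ slightly gives a plan with higher liquidity. ∎

### 3.2 Optimal debt removal

We now show that the problem changes completely if each debt must be kept or removed as a whole.

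**Theorem 2.** *For every $\varepsilon>0$ and all default costs, it is NP-hard to approximate the maximum liquidity of a debt removal within a factor $m^{1-\varepsilon}$, even without external assets. If $\beta<1$, it is NP-hard to decide whether this maximum is positive. In the frictionless case, an $O(m)$-approximation can be found in polynomial time.*

*Proof.* Without external assets, $\alpha$ is irrelevant. Every bank has $p_v\le r_v$, and summing over all banks shows that equality holds. So the payments form a circulation.

**The construction for $\beta=1$.** Take a CNF formula with variables $1,\dots,\nu$ and clauses $C_1,\dots,C_\gamma$. By adding tautological clauses, we may assume that every literal occurs. Let $\tau$ be two plus twice the number of literal occurrences. For an integer $N\ge2$ chosen below, put $Z=N\tau(N+\tau)$.

The network has a bank $T$ and $N$ *stages*. Stage $i$ has an entrance $A_i$, junctions $J_0,\dots,J_\nu$, checkpoints $D_0,\dots,D_\gamma$, and a bank $O(\lambda,c)$ for each literal $\lambda$ of each clause $C_c$. Its *thick* edges are:

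- $A_i\to J_0$, with liability $N-i$ (absent if $i=N$);
- for each literal $\lambda$ of each variable $j$, a *track* from $J_{j-1}$ to $J_j$ that visits the banks $O(\lambda,c)$ in **decreasing** order of $c$, with liability $Z$ on every edge;
- $J_\nu\to A_{i+1}$, with liability $Z$, if $i<N$.

Its $\tau$ *thin* edges have liability $1$. They are $A_i\to D_0$, all edges $D_{c-1}\to O(\lambda,c)\to D_c$, and $D_\gamma\to T$. Finally, $T$ owes $N$ to $A_1$. There are $m\le3N\tau$ edges.

**Satisfiable formulas.** Fix a satisfying assignment. In each stage, keep the thick route through the tracks of the false literals, and a thin route through one true literal of every clause. Keep $T\to A_1$, and remove all other edges.

The two routes of a stage share only $A_i$. Send $N-i$ units along the thick route and one unit along the thin route, and let $T$ pay $N$. Each $A_i$ pays in full, and every other bank has at most one creditor. By Fact 1, the liquidity is at least $N(N-1)/2$.

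**Unsatisfiable formulas.** Fix any debt removal. Let $y_i\le N$ be the receipts of $A_i$, with $y_{N+1}=0$. Then $y_i-y_{i+1}$ is the amount that stage $i$ pays to $T$. The thick edges of a stage form an acyclic graph, which money enters only at $A_i$ or through thin edges. Hence each thick edge carries at most $y_i+\tau$.

We claim that
$$y_i>3\tau\quad\Longrightarrow\quad y_i-y_{i+1}\le1/N.\tag{1}$$

Assume $y_i>3\tau$. Money entering at $A_i$ can avoid a given junction only through thin edges. So every junction receives at least $y_i-\tau>2\tau$.

Call a track *active* if its first edge is kept. Each variable has an active track. The two first edges have equal liabilities, so more than $\tau$ enters each active track. Its banks lose less than $\tau$ in total through thin edges. Therefore every edge of an active track carries money, and so is kept. By proportionality, every thin edge leaving an active track carries at most $(N+\tau)/Z$.

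For each variable, make the literal of one active track false. Some clause $C_c$ is falsified, so all banks $O(\lambda,c)$ lie on active tracks. Let $X$ consist of $D_c,\dots,D_\gamma$ and of the banks $O(\lambda,c')$ with $c'>c$ on inactive tracks.

An occurrence bank in $X$ is paid only from within $X$. Its thin edge comes from $D_{c'-1}\in X$. Its thick edge is either removed or comes from an occurrence in a later clause on the same track. A checkpoint in $X$ is paid only from within $X$ or from active tracks. Thus at most $\tau(N+\tau)/Z=1/N$ enters $X$. Since $D_\gamma\in X$, this proves (1).

Applying (1) up to the first index $i$ with $y_i\le3\tau$ gives $y_1\le3\tau+1$. So every edge carries at most $5\tau$, and the liquidity is at most $15N\tau^2$.

The gap between the two cases is at least $(N-1)/(30\tau^2)$. It exceeds $m^{1-\varepsilon}$ once $N^\varepsilon>180\tau^3$, and such an $N$ is polynomial in the size of the formula.

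**The case $\beta<1$.** Take a Subset Sum instance with positive integers $s_1,\dots,s_h$ and target $t>0$. Let $u$ owe $t$ to $w$, let $w$ owe $s_i$ to a bank $v_i$, and let $v_i$ owe $s_i$ to $u$.

In a circulation, every bank with positive receipts must be solvent, because a defaulting bank pays only $\beta r_v$. Positive liquidity therefore requires $w$ to receive $t$ and to pay its remaining debts in full with exactly this amount. Conversely, keeping only the cycles of a solution makes all banks solvent.

**The algorithm.** Decompose the payments of FLOW, for $M=0$, into $O(m)$ cycles and paths, where each path starts at a bank whose external assets cover its amount. Keep only the edges of the piece with the largest liquidity. By Fact 1, clearing achieves at least this liquidity. The claim follows from Theorem 1. ∎

## 4 Incentive-compatible policies

### 4.1 Cash injections alone

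With default costs, a bank can profit from forgiveness even when the regulator does nothing [15], so no cash policy is incentive compatible at $M=0$. Throughout this subsection, clearing is therefore frictionless. The benchmark is the optimal cash injection.

**Lemma 1.** *Let $G'$ arise from $G$ by forgiveness of $k$. Consider any payments $p_{vw}=\theta_vl_{vw}$ and $p'_{vw}=\theta'_vl'_{vw}$. Suppose that $U\subseteq V\setminus\{k\}$ satisfies:*

1. *$\theta'_v\ge\theta_v$ and $p'_v-p_v\le r'_v-r_v$ for every $v\in U$;*
2. *$\theta'_v\le\theta_v$ for every $v\notin U$ with a creditor in $U\cup\{k\}$.*

*Then $r'_k\le r_k$.*

*Proof.* Put $\delta_{uv}=p'_{uv}-p_{uv}$. We have $\delta_{uv}\le0$ if $u\notin U$ and $v\in U\cup\{k\}$. We have $\delta_{uv}\ge0$ if $u\in U$ and $v\ne k$. Summing $p'_v-p_v\le r'_v-r_v$ over $U$ gives
$$\sum_{u\in U}\sum_{v\notin U}\delta_{uv}\le\sum_{u\notin U}\sum_{v\in U}\delta_{uv}\le0 .$$
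Hence $\sum_{u\in U}\delta_{uk}\le0$. The remaining terms of $r'_k-r_k$ are nonpositive. ∎

The next lemma is stated in [15] for the removal of entire edges.

**Lemma 2.** *Under frictionless clearing without intervention, forgiveness of $k$ gives $a'_k\le a_k$.*

*Proof.* In $G$, freeze the rate of $k$ at $\theta'_k$. Let $\hat\theta$ solve the clearing equations of the other banks; a solution exists by Tarski's theorem. Put $U=\{v\ne k:\theta'_v>\hat\theta_v\}$.

For $v\in U$ we have $\hat\theta_v<1$, so $\hat p_v=e_v+\hat r_v$, while $p'_v\le e_v+r'_v$. Lemma 1 gives $r'_k\le\hat r_k$. Therefore $\hat p_k=p'_k\le e_k+\hat r_k$, and Fact 1 applies to $\hat\theta$. It gives $r_k\ge\hat r_k\ge r'_k$. ∎

In general networks, ignoring the network altogether turns out to be optimal up to a constant.

**Theorem 3.** *Giving $M/n$ to every bank is incentive compatible and has ratio $1/n$. For $n\ge3$, no incentive-compatible cash policy has ratio above $1/\lfloor n/3\rfloor$.*

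*Proof.* Incentive compatibility is Lemma 2, applied to the assets $e_v+M/n$.

**The guarantee.** Let $x^*$ be an optimal injection, with $\sum_vx^*_v=M$. Let $h_v\ge0$ be the increase it causes in $p_v$, and put $\Delta=\sum_vh_v$ and $\pi_{uv}=l_{uv}/L_u$, with $\pi_{uv}=0$ if $L_u=0$. A bank with $h_v>0$ paid all its assets before the injection, so
$$h_v\le x^*_v+\sum_u\pi_{uv}h_u .$$
By Fact 1, an injection $x$ raises liquidity by at least $\sum_vg_v$ whenever
$$0\le g_v\le h_v\quad\text{and}\quad g_v\le x_v+\sum_u\pi_{uv}g_u\qquad\text{for all }v.\tag{2}$$
For $x_v=M/n$, take $g=h/n$.

**The impossibility.** Let $G$ consist of $\kappa=\lfloor n/3\rfloor$ copies of the example in Section 2, plus isolated banks, and let $M=1$. The copies of $s$ have total assets at most $1$ together. So one of them has expected total assets at most $1/\kappa$.

Let this bank $s$ forgive the debt of its $u$. In its copy, $p'_{vu}=Zp'_{vs}\le Za'_s$ and $p'_{uv}\le x'_u+p'_{vu}$. Every other copy has liquidity at most four times its cash. Hence
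$$\mathcal F'\le4+(2Z+1)a'_s .$$
Incentive compatibility gives $a'_s\le1/\kappa$, while $\mathrm{OPT}'\ge2Z+1$. Let $Z\to\infty$. ∎

This construction needs cycles. Without them, the regulator does better by also guaranteeing a common minimum recovery rate.

**Theorem 4.** *On acyclic networks, there is a polynomial-time incentive-compatible cash policy with ratio $1/\sqrt{2n}$. For $n\ge4$, no incentive-compatible cash policy has ratio above $3/(\lfloor\sqrt n\rfloor-1)$, even with unit liabilities.*

*Proof.* Assume $M>0$. The policy first gives $M/(2n)$ to every bank, and we absorb this into $e$. It spends the remaining budget $B=M/2$ as follows.

Fix a topological order, with debtors first. For $t\in[0,1]$, process the banks in this order and give each the amount $x_v(t)=(tL_v-e_v-r_v)^+$. Then
$$a_v=\max\{tL_v,\,e_v+r_v\},\qquad z_v=(e_v+r_v-L_v)^+,\qquad\theta_v\ge t,$$
and $\theta_v=t$ whenever $x_v(t)>0$. The cost $C(t)=\sum_vx_v(t)$ is continuous, with $C(0)=0$. The policy uses the largest $t$ with $C(t)\le B$. If $t<1$, it spends exactly $B$.

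By induction along the order, any injection that achieves recovery rates at least $t$ gives rates and equities at least as large as those under $x(t)$. Total equity equals total external assets plus cash, so that injection costs at least $C(t)$. Hence the chosen $t$ is the optimum of the linear program
$$\max t\quad\text{s.t.}\quad t\le\theta_v\le1,\quad\theta_vL_v\le e_v+x_v+\sum_u\theta_ul_{uv},\quad x\ge0,\quad\sum_vx_v\le B.$$

**Incentive compatibility.** Let $k$ forgive, and suppose that $a'_k>a_k$.

First assume $t'\le t$. Let $U$ contain the banks before $k$ with $\theta'_v>\theta_v$. Such a bank defaults in $G$, so $p_v\ge e_v+r_v$. It also has $\theta'_v>t'$, so $x'_v=0$ and $p'_v\le e_v+r'_v$. Lemma 1 gives $r'_k\le r_k$, and hence $a'_k\le a_k$, a contradiction.

Now assume $t'>t$, so that all of $B$ is spent in $G$. Induction along the order gives $\theta'\ge\theta$ and $z'\ge z$. For $k$ this follows from $a'_k>a_k$. For any other bank it follows from $r'_v\ge r_v$, $L'_v\le L_v$ and $t'>t$.

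A bank with $x_v>0$ has $\theta_v=t<\theta'_v$. Let $v$ be the last bank whose rate strictly increases. It defaults in $G$, so it has a creditor $w$ there, and $\theta'_w=\theta_w$. We claim that $a'_w>a_w$. For $w=k$, this is our assumption. Otherwise $r'_w>r_w$, and $x_w=0$ because $\theta_w\ge t'>t$.

As $L'_w\le L_w$, the rate of $w$ can stay unchanged only if it is $1$. Thus $z'_w>z_w$. Total equity strictly increases, so more than $B$ is spent in $G'$, again a contradiction.

**The guarantee.** Define $x^*,h,\Delta,\pi$ for the original network as in Theorem 3. Put $s_v=h_v/(x^*_v+\sum_u\pi_{uv}h_u)\le1$, with $0/0=0$.

Place a coin at $v$ with probability $x^*_v/M$. A bank $v$ holding the coin pays it to $w$ with probability $s_v\pi_{vw}$, and otherwise keeps it. By induction, $v$ pays the coin with probability $h_v/M$. So $h_v\le M$, and the number $Y$ of payments has expectation $\Delta/M$.

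Let $Y_v=j$ if $v$ makes the $j$-th payment, and $Y_v=0$ if it makes none. Then
$$\mathbb EY_v\le n\,h_v/M,\qquad\mathbb EY_v=h_v/M+s_v\sum_u\pi_{uv}\,\mathbb EY_u .$$
So $g_v=\frac M{2n}\mathbb EY_v$ satisfies (2) for $x_v=M/(2n)$. The first step therefore raises liquidity by at least
$$\frac M{2n}\,\mathbb E\,\frac{Y(Y+1)}2\ge\frac{\Delta^2}{4nM}.$$

If $t=1$, all debts are paid and the outcome is optimal. Otherwise, the second step raises the payments of each $v$ by at least $x_v(t)$, which adds at least $M/2$. Finally,
$$\frac{\Delta^2}{4nM}+\frac M2\ge\frac\Delta{\sqrt{2n}} .$$

**The impossibility.** Let $\kappa=\lfloor\sqrt n\rfloor-1$ and $M=1$. Take $\kappa$ copies of the following network without external assets, plus isolated banks. Banks $w_1,\dots,w_\kappa$ each owe $1$ to a bank $s$, and $w_i$ owes $1$ to $w_{i+1}$ for $i<\kappa$. Half the money leaves the path at each step, so a copy with cash $y$ has liquidity at most $2y$.

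Some copy of $s$ has expected total assets at most $1/\kappa$. Let it forgive $w_1,\dots,w_{\kappa-1}$. All cash given to its copy now reaches $s$, so $\mathcal F'\le2+\kappa a'_s\le3$. Giving the budget to $w_1$ shows that $\mathrm{OPT}'\ge\kappa$. ∎

### 4.2 Cash injections and write-downs

We now show that FLOW has no incentive problem. Let $\phi=\mathrm{FLOW}(q)$ for a network $G$, and let $\phi'=\mathrm{FLOW}(q')$ for any network $G'$ on the same banks, with the same budget.

Define a weighted *difference graph* $R$. An arc $c$ with $\phi'_c>\phi_c$ contributes a *forward* copy. An arc with $\phi'_c<\phi_c$ contributes a *reversed* copy. In both cases the weight is $|\phi'_c-\phi_c|$. The net outflow of $R$ at any node is the change $b'-b$ at that node.

Call a forward copy of $(u,v)$ *blocked* if $l'_{uv}>l_{uv}$, and a reversed copy *blocked* if $l'_{uv}<l_{uv}$. No other arc of $R$ is blocked.

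**Lemma 3.** *Every directed cycle of $R$ contains a blocked arc.*

*Proof.* Suppose that a simple cycle has no blocked arc. Let $\chi$ be its signed incidence vector, which is $+1$ on forward copies and $-1$ on reversed ones.

On a forward copy, $\phi_c<\phi'_c$, and $\phi'_c$ is within the capacity in $G$. On a reversed copy, $\phi'_c<\phi_c$, and $\phi_c$ is within the capacity in $G'$. So for small $\eta>0$, the flow $\phi+\eta\chi$ is feasible for $G$ and $\phi'-\eta\chi$ is feasible for $G'$.

Both $\phi$ and $\phi'$ maximize liquidity, so $\chi$ does not change liquidity. Both have least norm among the maximizers, so $\langle\phi,\chi\rangle\ge0$ and $\langle\phi',\chi\rangle\le0$. But $\langle\phi'-\phi,\chi\rangle>0$ by the definition of $R$. ∎

We allow a broad class of deviations. A network $G'$ is a *manipulation* of $G$ by a nonempty coalition $K$ if

- $l'_{uv}=l_{uv}$ whenever $v\notin K$, and $l'_{uv}\le l_{uv}$ whenever $u\notin K$;
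- $e'_v\ge e_v$ for all $v\notin K$, and $\sum_ve'_v\le\sum_ve_v$.

Thus the members may forgive any claims, rewrite the contracts among themselves arbitrarily, and donate or destroy their external assets.

**Theorem 5.** *Under FLOW, for all default costs and every manipulation by $K$, some $k\in K$ satisfies*
$$z'_k\le z_k,\qquad f'_{kv}\le f_{kv}\ \text{ for every $v$ with }l'_{kv}\le l_{kv}.$$
*So the members cannot all gain equity. If no liability is increased, they cannot all gain total assets either. In particular, FLOW is incentive compatible.*

*Proof.* Here $q=q'=0$. Every blocked arc of $R$ leaves a member of $K$. Suppose that no member satisfies the conclusion. Then every member has an outgoing forward arc that is not blocked.

Every node outside $K$, including $\mathsf{reg}$ and $\mathsf{out}$, has $b'\ge b$. If such a node has an incoming arc in $R$, it therefore has an outgoing arc, and that arc is not blocked.

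A walk that starts in $K$ can thus follow unblocked arcs forever. It closes a cycle, which contradicts Lemma 3. The claim about total assets follows from $a_k=z_k+\sum_vf_{kv}$. ∎

### 4.3 Protecting the claimants

Call an intervention *protective* if every bank has at least the equity it would have without intervention. This covers outside creditors, whose equity is what they own and collect.

Let $P^0$ and $q$ be the payments and equities of frictionless clearing without intervention. The plan $(P^0,0)$ shows that $\mathrm{FLOW}(q)$ is well defined. In the frictionless case, $\mathrm{FLOW}(q)$ is a best protective intervention.

Theorem 5 does not apply to it, because $q$ depends on the banks' actions. By forgiving a debt, a bank can reduce the entitlements of those who depend on its payments, and the released money may then be routed through the bank itself. We show that this gain never exceeds what the bank loses under ordinary clearing. This suggests the following policy:

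> **HALF.** Implement the average of the plans $(P^0,0)$ and $\mathrm{FLOW}(q)$.

**Theorem 6.** *For all default costs, HALF is incentive compatible, protective, and has ratio $1/2$ against the optimal cash injection. In the frictionless case, it has ratio $1/2$ against the best protective intervention.*

*Proof.* Both plans give equity at least $q$, and $q$ dominates the equities under any default costs. So HALF is protective.

The plan $(P^0,0)$ has liquidity at least $\mathcal F_0$. Every frictionless protective intervention, and in particular every frictionless cash injection, yields a plan with $z\ge q$. Its liquidity is therefore at most that of $\mathrm{FLOW}(q)$. Default costs only lower the liquidity of a cash injection. Both ratios follow.

For incentive compatibility, let $k$ forgive. Use unmarked symbols for frictionless clearing without intervention, and write $\tilde a_k$ for total assets under $\mathrm{FLOW}(q)$. By Lemma 2, $a'_k\le a_k$. As $L_k$ is unchanged, $\theta'_k\le\theta_k$ and $q'_k\le q_k$. Let
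$$\Lambda=\sum_{v\ne k}(q_v-q'_v)^+$$
be the total entitlement lost by the other banks. We prove that
$$\tilde a'_k-\tilde a_k\ \le\ \Lambda\ \le\ a_k-a'_k .\tag{3}$$
This suffices, since $k$ obtains $(a_k+\tilde a_k)/2$ under HALF.

**The gain is at most $\Lambda$.** The difference graph $R$ has net outflow $q_v-q'_v$ at each bank $v$. Its net outflow is zero at the two other nodes, because $\sum_vq_v=\sum_vq'_v=\sum_ve_v$. Decompose $R$ into simple cycles and simple paths, where the paths have total weight
$$\sum_v(q_v-q'_v)^+=\Lambda+q_k-q'_k .$$

Every blocked arc is a reversed arc leaving $k$. By Lemma 3, each cycle leaves $k$ through such an arc, so no cycle uses a forward arc leaving $k$. Each path leaves $k$ at most once. Hence the total flow on the arcs leaving $k$ increases by at most $\Lambda+q_k-q'_k$.

That flow equals $\tilde a_k-q_k$ in $G$ and $\tilde a'_k-q'_k$ in $G'$. This proves the first inequality in (3).

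**The loss is at least $\Lambda$.** Put
$$U=\{v\ne k:\theta'_v<\theta_v\text{ or }q'_v<q_v\}.$$
Every $v\in U$ has both $\theta'_v\le\theta_v$ and $q'_v\le q_v$. Indeed, $\theta'_v<\theta_v$ forces $q'_v=0$, and $q'_v<q_v$ forces $\theta_v=1$. Therefore $\Lambda=\sum_{v\in U}(q_v-q'_v)$.

Let $\delta_{uv}=p_{uv}-p'_{uv}$. Then $\delta_{uv}\ge0$ for $u\in U\cup\{k\}$. Also $\delta_{uv}\le0$ for $u\notin U\cup\{k\}$ and $v\in U$. Summing the identity $q_v=e_v+r_v-p_v$ over $U$ in both networks gives
$$\Lambda=\sum_{u\notin U}\sum_{v\in U}\delta_{uv}-\sum_{u\in U}\sum_{v\notin U}\delta_{uv}\ \le\ \sum_{v\in U}\delta_{kv}\ \le\ p_k-p'_k .$$
Finally, $p_k-p'_k\le a_k-a'_k$, because $a_k=p_k+q_k$ and $q'_k\le q_k$. ∎

No policy improves on this factor.

**Theorem 7.** *No incentive-compatible protective policy has ratio above $1/2$ against the best protective intervention, even on frictionless acyclic networks with $M=0$.*

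*Proof.* Let $Z$ and $\ell$ be large, and put $\eta=3/Z$. Bank $j$ has one unit of external assets, and no other bank has any. The liabilities are
$$l_{jk}=Z^2,\qquad l_{jd'}=l_{kd}=Z,$$
together with unit liabilities along the three paths
$$j\to w\to k,\qquad j\to c_1\to\dots\to c_\ell\to d,\qquad k\to c'_1\to\dots\to c'_\ell\to d' .$$
Let $G'$ be the network in which $k$ has forgiven the debt of $j$. Both networks are acyclic and contain one unit of money, so no edge can carry more than $1$.

Without intervention in $G$, at least $1-\eta$ travels along $j\to k\to d$. Rerouting it through $c_1,\dots,c_\ell$ preserves all equities. Without intervention in $G'$, at least $1-\eta$ travels along $j\to d'$. Rerouting it through $w,k,c'_1,\dots,c'_\ell$ also preserves all equities. So both protective optima are at least $(1-\eta)\ell$.

Now consider any protective policy. Let $A$ be its payment on $(j,c_1)$ and $B$ its payment on $(k,c'_1)$. In either network, the liquidity is at most $3+\ell(A+B)$.

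- In $G$, we have $A\le1-a_k$. Also $B\le\eta$, since $d$ must keep $1-\eta$ and money paid to $c'_1$ cannot reach $d$.
- In $G'$, we have $B'\le a'_k$. Also $A'\le\eta$, since $d'$ must keep $1-\eta$ and money paid to $c_1$ cannot reach $d'$.

If $a'_k\le a_k$, then $\mathcal F+\mathcal F'\le6+(1+2\eta)\ell$. On one of the two networks, the ratio is therefore at most
$$\frac{6+(1+2\eta)\ell}{2(1-\eta)\ell},$$
which tends to $1/2$ as $Z,\ell\to\infty$. ∎

One might wish to protect total assets as well, including money that only passes through a bank. We conclude by showing that this cannot be done in full with any positive constant ratio.

**Theorem 8.** *Let clearing be frictionless and $\sigma\in[0,1]$. Consider incentive-compatible policies that leave each bank at least $\sigma$ times its total assets without intervention. Their best ratio is $1-\sigma$. This holds both against all interventions and against those that lower no bank's total assets.*

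*Proof.* Average $(P^0,0)$ and FLOW with weights $\sigma$ and $1-\sigma$. By Lemma 2 and Theorems 1 and 5, this policy has the required properties and ratio.

For the impossibility, let $M=0$ and $\eta=1/(Z+2)$. A bank $s$ has external assets $\eta$ and owes $\eta$ to $k$. No other bank has external assets. There is a cycle
$$k\to c_1\to\dots\to c_\ell\to u\to w\to k$$
of unit liabilities. In addition, $l_{wv}=Z$ and $l_{vu}=l_{wd}=1$.

Let $u$ and $w$ each pay $1$, so that $v$, $k$ and $d$ receive $1-2\eta$, $\eta$ and $\eta$ from $w$. Let $s$ pay in full, and let $k$, $v$ and the banks $c_i$ pass on all they receive. Then $u$ receives $1$. By Fact 1, $v$ has total assets at least $1-2\eta$ without intervention.

Under any intervention, $w$ pays at most $1$. The policy must give $v$ at least $\sigma(1-2\eta)$, so $a_k\le1-\sigma+3\eta$.

Now let $k$ forgive the debt of $s$. All payments then form a circulation, so $d$ receives nothing. Without intervention, proportionality forces $w$ to pay nothing, and all payments vanish. Sending one unit around the long cycle thus lowers no bank's total assets and gives liquidity $\ell+3$. The policy achieves only
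$$\mathcal F'\le(\ell+1)a'_k+3\le(\ell+1)(1-\sigma+3\eta)+3 .$$
Let $Z,\ell\to\infty$. ∎

## 5 Conclusions

We determined the cost of making bailouts immune to strategic debt forgiveness. With cash alone it is a factor $\Theta(n)$, or $\Theta(\sqrt n)$ in acyclic networks. Partial write-downs remove this cost entirely, and they also avoid the inapproximability of debt removal. Protecting the equity of every bank raises the cost to exactly two.

Several questions remain. Theorem 7 uses the best protective intervention as its benchmark, so a protective incentive-compatible policy might still match the optimal *cash injection* in full. HALF preserves at least half of every individual payment, and it may write down the debts of a bank that retains equity. We do not know whether a constant ratio against the optimal cash injection is possible when every payment must be preserved in full. Finally, Theorem 5 shows that some member of each coalition fails to gain, but it does not cover side payments made after clearing.
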